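\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\lap}{\mathsf{Lap}}
\newcommand{\habs}{h_{\mathrm{abs}}}
\newcommand{\eff}{\mathcal{E}_\epsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\clipKW}{\widetilde{\mathsf{KWclip}}_{\mathrm p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\title{\textbf{The Exact Sensitivity of the Kruskal--Wallis Statistic\\ and Optimal Differentially Private Rank Tests}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The Kruskal--Wallis test is the standard rank test for comparing several groups. Couch, Kazan, Shi, Bray and Groce made it differentially private by bounding the sensitivity of its statistic by 87. We find the sensitivity exactly, for every database size $n$ and every number of groups $g$. It equals $12-24/\sqrt n+O(1/n)$ and is always below 12. In the high privacy limit, no mechanism for releasing the statistic improves on the constant 12. We then ask how much data any private test of the same hypothesis needs. A clipped version of the statistic gives p-values that are valid for all group sizes. For fixed $g$ it needs the least possible data, up to a constant factor, for every configuration of group proportions and rank effects. For growing $g$ we determine the minimax sample size in terms of the Kruskal--Wallis effect size. We also disprove the conjecture of Couch et al.\ that equal group sizes give the largest critical value for their absolute value statistic.

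\section{Introduction}

Suppose a hospital wants to know whether a biomarker differs between patients with different diagnoses. A standard analysis ranks all the measurements and applies the Kruskal--Wallis test \cite{KW}. Both the measurement and the diagnosis are sensitive. A private version of the analysis must therefore protect a change in either one, and cannot treat the group sizes as public.

Couch et al.~\cite{Couch} gave the first private rank tests for this setting. They proved that changing one row moves the Kruskal--Wallis statistic $h$ by at most 87, and added Laplace noise on that scale. The resulting test had low power, so they introduced a variant $\habs$ with absolute values in place of squares, whose sensitivity is at most 8. They calibrated it by simulating groups of equal size, which they conjectured to be the worst case. They left open whether their tests are optimal.

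Our goal is to find how much noise these statistics need, and how much data is needed by the best private test.

\subsection{Our contributions}

\paragraph{Exact sensitivity} Our main theorem replaces the bound 87 by an equality. For three or more groups the sensitivity of $h$ is
\[
\frac{12}{n(n+1)}\,\max_{k\in\{1,\dots,n\}}\Big(1-\frac1k\Big)\Big(n-\frac k2\Big)^2<12
\]
(Theorem \ref{thm:main}). Two groups have a slightly different formula (Theorem \ref{thm:two}). The noise in the private Kruskal--Wallis test can thus be divided by more than $7.25$ at no cost in privacy. As $n\to\infty$, no $\eps$-differentially private mechanism reduces the worst-case mean error by a further factor larger than $\sinh(\eps)/\eps=1+O(\eps^2)$ (Theorem \ref{thm:mech}).

\paragraph{The absolute value statistic} We compute the exact sensitivity of $\habs$, which tends to 8 (Theorem \ref{thm:abs}). We then show that equal group sizes are not the worst case. For every odd $g\ge3$, the test calibrated in this way has limiting type I error at least $\alpha^{1-1/g^2+o(1)}$ as the nominal level $\alpha$ tends to zero (Theorem \ref{thm:counter}).

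\paragraph{Optimal tests} We give a test that interpolates between $h$ and $\habs$ and is valid for every $n$ and all group sizes. Suppose group $i$ has proportion $\pi_i$ and centered mean rank $\theta_i$ on the unit scale. For fixed $g$ and $\eps\le1$, the test reaches level $\alpha$ and power $1-\beta$ with a sample of order
\[
\frac{\log(1/\alpha)+\log(1/\beta)}{\sum_i\pi_i\min\{\theta_i^2,\eps|\theta_i|\}}.
\]
No private test can guarantee a smaller order, even if it is told $\pi$ and $\theta$ (Theorems \ref{thm:upper} and \ref{thm:lower}). When $g$ grows, we use the main theorem to show that a debiased Kruskal--Wallis statistic is minimax optimal, up to an absolute constant, in $g$, $\eps$ and the effect size together (Theorem \ref{thm:minimax}).

\section{Background}

\subsection{Hypothesis Testing with Ranks}\label{sec:ranks}

A database $\x$ has $n\ge2$ rows $(G_j,Y_j)$, with a group label $G_j\in\{1,\dots,g\}$ and a real value $Y_j$. We follow the conventions of \cite{Couch}: $n$ and $g\ge2$ are public, groups may be empty, and ties are broken at random. To break ties we give row $j$ an independent uniform key $V_j\in(0,1)$. Let $r_j$ be the rank of row $j$, let $n_i$ and $\bar r_i$ be the size and mean rank of group $i$, and let $\bar r=(n+1)/2$. The two statistics are
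\[
h=\frac{12}{n(n+1)}\sum_i n_i(\bar r_i-\bar r)^2,
\qquad
\habs=\frac{n-1}{\lfloor n^2/4\rfloor}\sum_i n_i|\bar r_i-\bar r|.
\]
Empty groups contribute zero to all such sums.

The null hypothesis $H_0$ says that, given the labels, the values are i.i.d.\ from one distribution. A test has \emph{level} $\alpha$ if its rejection probability under $H_0$ is always at most $\alpha$.

When studying power we take the rows to be i.i.d.\ from a distribution $P$. Let $F$ be the marginal distribution function of the values and put
\[
U_j=F(Y_j-)+V_j\big(F(Y_j)-F(Y_j-)\big).
\]
The $U_j$ are i.i.d.\ uniform on $(0,1)$ and almost surely have ranks $r_j$. The \emph{profile} of $P$ is the pair $(\pi,\theta)$ given by
\[
\pi_i=\Pr[G=i],\qquad \theta_i=\E[U\mid G=i]-\tfrac12 ,
\]
with $\theta_i=0$ if $\pi_i=0$. Thus $|\theta_i|\le1/2$ and $\sum_i\pi_i\theta_i=0$. The \emph{Kruskal--Wallis effect size} is $\eta^2=12\sum_i\pi_i\theta_i^2$, the population version of $h/n$.

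We use the classical comparison between ranks and uniform variables \cite{Hajek}. Write
\[
a_j=\frac{r_j}{n+1}-\frac12,\qquad b_j=U_j-\frac12,\qquad S_i=\sum_{j:G_j=i}a_j .
\]
Then $12\sum_iS_i^2/n_i=nh/(n+1)$. Moreover,
\begin{equation}\label{eq:ab}
a=\E[b\mid r_1,\dots,r_n],\qquad \E\|a-b\|^2\le\tfrac16,\qquad \Pr\big[\|a-b\|^2>x\big]\le2e^{-2x}.
\end{equation}
The first two facts follow from the means and variances of uniform order statistics. For the third, let $F_n$ be the empirical distribution function of the $U_j$. Since $(r-1)/n\le r/(n+1)\le r/n$, we have $|a_j-b_j|\le\sup_u|F_n(u)-u|$. Now apply Massart's inequality $\Pr[n\sup_u|F_n(u)-u|^2>x]\le2e^{-2x}$ \cite{Massart}.

\subsection{Differential Privacy}

Two databases are \emph{neighbors} if they differ in one row, whether in its label, its value or both. An algorithm $\mathcal M$ is \emph{$\eps$-differentially private} if $\Pr[\mathcal M(\x)\in S]\le e^\eps\Pr[\mathcal M(\x')\in S]$ for all neighbors and all measurable $S$. The \emph{sensitivity} of a function is its largest change between neighbors. We write $\lap(s)$ for a variable with density $e^{-|x|/s}/(2s)$.

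\begin{theorem}[Laplace mechanism \cite{DMNS}]\label{thm:lap}
If $f$ has sensitivity at most $\Delta$, then $f(\x)+\lap(\Delta/\eps)$ is $\eps$-differentially private, and so is anything computed from this output alone.
\end{theorem}

We compute sensitivities with the tie-breaking keys fixed, so the $n-1$ common rows of two neighbors are in the same order in both. This suffices, because privacy for each choice of keys implies privacy for random keys.

Our lower bounds on sample size use the coupling method of Acharya, Sun and Zhang \cite{ASZ}. Let $\phi(\x)$ be the probability of a given decision of an $\eps$-differentially private test. If random databases $\mathbf X,\mathbf X'$ differ in at most $d$ rows on average, then
\begin{equation}\label{eq:couple}
\E\phi(\mathbf X')\ge e^{-10\eps d}\big(\E\phi(\mathbf X)-\tfrac1{10}\big).
\end{equation}
Indeed, with probability at least $9/10$ they differ in at most $10d$ rows, and then $\phi(\mathbf X')\ge e^{-10\eps d}\phi(\mathbf X)$.

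\subsection{Related Work}

The bounds 87 and 8 are Theorems 3.1 and 3.4 of \cite{Couch}. We know of no later improvement of either. That paper builds on work on private analysis of variance by Campbell et al.~\cite{Campbell}, who bounded the sensitivities of the sums of squares of bounded data, and by Swanberg et al.~\cite{Swanberg}, who introduced absolute values. Ranks are harder to handle than bounded data because one row can shift all the others. Later work uses $\habs$ in regression \cite{AV}, and develops private Kolmogorov--Smirnov tests \cite{AWks} and rank tests of scale \cite{LR}.

Private tests with finite-sample validity can be built by subsampling \cite{PB,Kazan}, by permutation \cite{KS} or by simulation \cite{AW}. Awan and Wang \cite{AW} found that the Mann--Whitney test of \cite{Couch} can exceed its nominal level. Our counterexample concerns a different test. Private minimax rates for two-sample testing are known for kernel distances \cite{KS}, smooth densities \cite{Kim} and, up to a logarithm, Wasserstein distance \cite{LKP}. These results do not treat the Kruskal--Wallis effect size with many groups of private sizes.

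Two lines of work are close to Section \ref{sec:opt}. Canonne et al.~\cite{CKMSU} showed that a noisy clamped likelihood ratio is optimal for two known distributions. We borrow their ideas of clipping at scale $\eps$ and of splitting a lower bound into a private part and a statistical part. In our problem both hypotheses are composite and the effects are unknown. Second, our debiased statistic is a rank analogue of the closeness statistic of Chan et al.~\cite{CDVV}, which was made private in \cite{ADR}. The non-private term in Theorem \ref{thm:minimax} is the rate for closeness testing in Hellinger distance \cite{DK,DKW}, and we import its lower bound from \cite{DK}.

\section{Many Groups}

\subsection{The Kruskal--Wallis statistic}

Define
\[
f_n(k)=\Big(1-\frac1k\Big)\Big(n-\frac k2\Big)^2,\qquad M(n)=\max_{k\in\{1,\dots,n\}}f_n(k).
\]

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $g\ge3$, the sensitivity of $h$ is exactly
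\[
\Delta_n=\frac{12\,M(n)}{n(n+1)}.
\]
In particular $\Delta_n<12$, and $\Delta_n=12-24/\sqrt n+O(1/n)$.
\end{theorem}

The proof works with the within-group sum of squares $W(\x)=\sum_j(r_j-\bar r_{G_j})^2$. Inserting a row can only increase $W$, so a deletion and an insertion always act in opposite directions. The main work is to find the largest possible increase.

\begin{lemma}\label{lem:insert}
Let $\y$ be obtained from an $n$-row database $\x$ by deleting one row and ranking the others again. Then $0\le W(\x)-W(\y)\le M(n)$.
\end{lemma}

The lemma is proved in Appendix \ref{app:insert}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The total sum of squares of the ranks is $n(n^2-1)/12$, so
\[
h=n-1-\frac{12\,W}{n(n+1)}.
\]
Let $\y$ consist of the common rows of two neighbors $\x,\x'$. By Lemma \ref{lem:insert}, both $W(\x)$ and $W(\x')$ lie in $[W(\y),W(\y)+M(n)]$. This proves the upper bound.

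For equality, let $k$ maximize $f_n$, and take groups with ranks $\{1,\dots,k-1\}$, $\{k,\dots,n-1\}$ and $\{n\}$. Moving the last row to the first group raises $W$ by $\frac{k-1}k(n-k/2)^2=M(n)$.

Clearly $M(n)<n^2$. The expansion follows from the identity
\begin{equation}\label{eq:f}
f_n(k)=n(n+1)-n\Big(k+\frac nk\Big)+\frac{k(k-1)}4,
\end{equation}
since the maximizer is $\sqrt n+O(1)$ by Lemma \ref{lem:M}.
\end{proof}

By Theorem \ref{thm:lap}, the private Kruskal--Wallis test of \cite{Couch} remains $\eps$-differentially private when $\lap(87/\eps)$ is replaced by $\lap(\Delta_n/\eps)$ throughout. Table \ref{tab} gives some values.

\begin{table}[ht]
\centering
\begin{tabular}{lrrrr}
\hline
$n$ & 10 & 30 & 100 & 1000\\
\hline
Bound in \cite{Couch} & 87 & 87 & 87 & 87\\
Exact value, $g\ge3$ & 5.25 & 7.84 & 9.65 & 11.24\\
Exact value, $g=2$ & 5.09 & 7.74 & 9.62 & 11.24\\
\hline
\end{tabular}
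\caption{The sensitivity of $h$ from Theorems \ref{thm:main} and \ref{thm:two}, rounded to two decimals.}\label{tab}
\end{table}

\subsection{The absolute value statistic}

For a set $A$ of groups, define the signed Mann--Whitney count
\[
D_A=\sum_{j:G_j\in A}\ \sum_{l:G_l\notin A}\sign(r_j-r_l)=2\sum_{i\in A}n_i(\bar r_i-\bar r).
\]
The numbers $n_i(\bar r_i-\bar r)$ sum to zero, so
\begin{equation}\label{eq:absmax}
\habs=\frac{n-1}{\lfloor n^2/4\rfloor}\,\max_A D_A .
\end{equation}

\begin{theorem}\label{thm:abs}
For $n\ge3$ and $g\ge2$, the sensitivity of $\habs$ is exactly $2(n-1)(n-2)/\lfloor n^2/4\rfloor$.
\end{theorem}

\begin{proof}
Let $A$ attain the maximum for $\x$. We bound how far the maximum can fall when one row changes. The contribution of this row to $D_A$ is at most, in absolute value, the number of rows on the opposite side of the partition $(A,A^c)$. If the row changes sides, $D_A$ therefore falls by at most $n-1$. If it stays on its side and is not alone there, $D_A$ falls by at most $2(n-2)$. If it is alone there, then $D_A(\x)\le n-1$, and the new maximum is nonnegative. In all cases the fall is at most $2(n-2)$.

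For equality, take two groups, one of them holding just the two highest ranks, and move one of these two rows to the bottom. The maximum falls from $2(n-2)$ to $0$.
\end{proof}

For large $n$ the sensitivities of $h$ and $\habs$ are thus in the ratio $12:8$, where the earlier bounds were in the ratio $87:8$.

The test in \cite[Section 3.3]{Couch} rejects when $\habs+\lap(8/\eps)$ exceeds its $(1-\alpha)$-quantile under $H_0$ with groups as equal in size as possible. We take this quantile to be computed without simulation error. The test is valid if equal sizes give the largest quantile. Equation \eqref{eq:absmax} shows why this can fail: the variance of $D_A$ is largest when $A$ holds half of the rows, and an odd number of equal groups cannot be split in half. Let $\bar\Phi$ denote the standard normal upper tail.

\begin{theorem}\label{thm:counter}
Fix an odd $g\ge3$, $\eps>0$ and $\alpha\in(0,1)$. Put $s=\sqrt{1-1/g^2}$ and define $z$ by $(2^g-2)\bar\Phi(z)=\alpha$. If one group has $\lfloor n/2\rfloor$ rows, then the type I error of this test has lower limit at least $2\bar\Phi(sz)$ as $n\to\infty$. As $\alpha\to0$, this bound is $\alpha^{1-1/g^2+o(1)}$, so its ratio to $\alpha$ tends to infinity.
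\end{theorem}

\begin{proof}
Let $\sigma_n=\sqrt{n^3/12}\,(n-1)/\lfloor n^2/4\rfloor$. Since $\sigma_n\to\infty$, the Laplace noise is negligible on this scale. If the groups in $A$ hold a fraction of the rows tending to $w\in(0,1)$, then $D_A/\sqrt{n^3/12}$ converges under $H_0$ to $N(0,4w(1-w))$ \cite{MW}.

For equal groups and odd $g$, each of the $2^g-2$ nontrivial sets $A$ has $4w(1-w)\le s^2$. By \eqref{eq:absmax} and a union bound, the critical value is at most $(sz+o(1))\sigma_n$. If instead group 1 has $\lfloor n/2\rfloor$ rows, then $\habs/\sigma_n\ge|D_{\{1\}}|/\sqrt{n^3/12}$, and the right side converges to $|N(0,1)|$. This gives the bound. The last claim follows from $\log\bar\Phi(z)\sim-z^2/2$.
\end{proof}

For example, take $g=3$ and the level $\alpha=5\cdot10^{-8}$ common in genetics. Then $z\approx5.64$ and the bound is about $10^{-7}$, twice the nominal level. The theorem does not show a failure at $\alpha=0.05$.

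\section{Two Groups}

The extremal example in Theorem \ref{thm:main} uses three groups. With two groups the sensitivity is slightly smaller.

\begin{theorem}\label{thm:two}
For $g=2$ and $n\ge3$, the sensitivity of $h$ is exactly
\[
\frac{12}{n+1}\max_{k\in\{1,\dots,n\}}\Big(1-\frac1k\Big)(n-k).
\]
For $g=n=2$ it is $1$.
\end{theorem}

See Appendix \ref{app:two} for the proof. The formula has the same expansion $12-24/\sqrt n+O(1/n)$. It is attained with both groups nonempty and with no label changed, so making the labels public would not lower the constant 12.

A large sensitivity does not by itself exclude a more accurate mechanism of another kind. The next theorem, proved in Appendix \ref{app:mech}, does.

\begin{theorem}\label{thm:mech}
Fix $g\ge2$ and $\eps>0$. Every sequence of $\eps$-differentially private algorithms $\mathcal M_n$ satisfies
\[
\liminf_{n\to\infty}\ \sup_{\x}\ \E|\mathcal M_n(\x)-h(\x)|\ge\frac{12}{\sinh\eps},
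\]
where the supremum is over $n$-row databases without ties.
\end{theorem}

In comparison, the Laplace mechanism with the exact sensitivity has mean error below $12/\eps$.

\section{Optimal Tests}\label{sec:opt}

An accurate release of $h$ need not give the most powerful test. We now compare against all private tests. Throughout this section $0<\eps\le1$.

\subsection{A New Test: Clipped Kruskal--Wallis}

Since $S_i^2/n_i=\max_t(2tS_i-n_it^2)$, the statistic $h$ can be viewed as fitting an effect $t$ to each group. We restrict the size of the fitted effect:
\[
h_c=12\sum_i\max_{|t|\le c}\big(2tS_i-n_it^2\big).
\]
The $i$th maximum is $S_i^2/n_i$ if $|S_i|\le cn_i$, and $2c|S_i|-c^2n_i$ otherwise. This is Huber's function \cite{Huber} applied to the mean ranks. Small effects are treated as in $h$, and large effects as in $\habs$.

\medskip
\noindent\begin{minipage}{\linewidth}
\hrule\smallskip
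\textbf{Algorithm} $\clipKW$\textbf{:} Complete Clipped Kruskal--Wallis Test
\smallskip\hrule\smallskip
\textbf{Input:} $\x$, $\eps$\\
\hspace*{1em}Compute the ranks, with random keys for ties, and set $c\leftarrow\eps/50$\\
\hspace*{1em}$\widetilde h\leftarrow h_c(\x)+\lap(1)$\\
\hspace*{1em}$p\leftarrow\inf_{0\le\lambda<1/2}\ e^{-\lambda\widetilde h}\,(1-2\lambda)^{-(g-1)/2}\,(1-\lambda^2)^{-1}$\\
\textbf{Output:} $\widetilde h$, $p$
\smallskip\hrule
\end{minipage}
\medskip

\begin{theorem}\label{thm:valid}
Algorithm $\clipKW$ is $\eps$-differentially private. Under $H_0$ it satisfies $\Pr[p\le\alpha]\le\alpha$ for every $\alpha$, every $n$ and all group sizes.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:hc}
h_c=12\max_{t\in[-c,c]^g}\sum_j\big(2t_{G_j}a_j-t_{G_j}^2\big).
\end{equation}
Fix $t$ and change one row. Its own term changes by at most $2c+c^2$. Every other rank changes by at most one, so the other terms change by at most $2c$ in total. The sensitivity is therefore at most $12(4c+c^2)\le\eps$, and Theorem \ref{thm:lap} gives privacy.

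Now assume $H_0$ and fix the labels. By \eqref{eq:ab} and Jensen's inequality, every $w\in\mathbb R^n$ satisfies
\[
\E e^{\langle w,a\rangle}\le\E e^{\langle w,b\rangle}=\prod_j\frac{\sinh(w_j/2)}{w_j/2}\le e^{\|w\|^2/24}.
\]
The vectors that are constant on groups and sum to zero form a space of dimension at most $g-1$. As $a$ sums to zero, its projection onto this space has squared length $\sum_iS_i^2/n_i\ge h_c/12$. Let $Z$ be an independent standard Gaussian vector in this space. For $0\le\lambda<1/2$,
\[
\E e^{\lambda h_c}\le\E e^{\sqrt{24\lambda}\langle Z,a\rangle}\le\E e^{\lambda\|Z\|^2}\le(1-2\lambda)^{-(g-1)/2}.
\]
Also $\E e^{\lambda\lap(1)}=(1-\lambda^2)^{-1}$. By Markov's inequality, $p$ is at least the true null tail probability at the observed $\widetilde h$. Hence it is a valid p-value.
\end{proof}

The power of the test is governed by the quantity
\[
\eff(\pi,\theta)=\sum_i\pi_i\min\{\theta_i^2,\ \eps|\theta_i|\}.
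\]

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $\alpha,\beta\in(0,1/4]$, and let $P$ have profile $(\pi,\theta)$ with $\eff(\pi,\theta)>0$. Then $\clipKW$ returns $p\le\alpha$ with probability at least $1-\beta$ whenever
\[
n\ge C\,\frac{g+\log(1/\alpha)+\log(1/\beta)}{\eff(\pi,\theta)}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Let $\alpha,\beta\in(0,1/4]$, and let $(\pi,\theta)$ be the profile of some distribution, with $\eff(\pi,\theta)>0$. If an $\eps$-differentially private test of level $\alpha$ has power at least $1-\beta$ against every distribution with this profile, then
\[
n\ge c_0\,\frac{\log(1/\alpha)+\log(1/\beta)}{\eff(\pi,\theta)}.
\]
\end{theorem}

The proofs are in Appendices \ref{app:upper} and \ref{app:lower}. The bounds match for each fixed $g$. They match up to an absolute constant whenever $g=O(\log\frac1{\alpha\beta})$. The test in Theorem \ref{thm:lower} may depend on the profile and need not use ranks.

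Neither statistic of \cite{Couch}, as calibrated there, attains this rate, even for two groups and fixed $\alpha,\beta$. With equal proportions and effects $\pm\eps$, for small $\eps$, our test needs $O(\eps^{-2})$ rows. Here $h$ is of order $1+n\eps^2$ and faces noise of order $1/\eps$, so it needs order $\eps^{-3}$ rows. If instead a small group of proportion $\pi_1$ lies entirely above the other, our test needs $O(1/\pi_1)$ rows at $\eps=1$. Here $\habs\le4n_1$ faces a critical value of order $\sqrt n$, so it needs order $\pi_1^{-2}$ rows.

\subsection{A growing number of groups}

The term $g$ in Theorem \ref{thm:upper} comes from the null mean of the statistic. For large $g$ we remove this mean by dropping the diagonal terms of $S_i^2$:
\[
T=\sum_i\frac1{n_i}\Big(S_i^2-\sum_{j:G_j=i}a_j^2\Big).
\]
The \emph{debiased test} rejects if
\[
T+\lap\Big(\frac5{2\eps}\Big)>30\Big(\sqrt{\min\{n,g\}}+\frac1\eps\Big).
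\]

\begin{theorem}\label{thm:minimax}
There are absolute constants $c_1,C_1,\rho_0>0$ with the following property. For $g\ge2$ and $0<\rho\le\rho_0$, put
\[
N^*=\min\Big\{\frac{g^{2/3}}{\rho^{4/3}},\frac{g^{3/4}}{\rho}\Big\}+\frac{\sqrt g}{\rho\sqrt\eps}+\frac1{\rho\eps}.
\]
The debiased test is $\eps$-differentially private and has level $1/10$. If $n\ge C_1N^*$, it has power at least $9/10$ against every distribution with $\eta^2\ge\rho$. If $n<c_1N^*$, no $\eps$-differentially private test has this level and power.
\end{theorem}

See Appendix \ref{app:minimax} for the proof.

\section{Conclusion}

The sensitivities of the Kruskal--Wallis statistic and its absolute value variant are now known exactly, with limits 12 and 8. Clipping and debiasing the Kruskal--Wallis statistic give private tests with optimal sample size, for a fixed and a growing number of groups respectively.

The sample size results hold up to constants that we have not optimized, and we make no empirical claim about the new tests on small databases. Theorem \ref{thm:minimax} treats constant error probabilities only. We have also not decided whether equal group sizes are asymptotically the worst case for $\habs$ when $g\ge4$ is even.

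\appendix
\section{Supplementary Proofs}

\subsection{Proof of Lemma \ref{lem:insert}}\label{app:insert}

We first record two identities, both immediate from \eqref{eq:f}:
\begin{align}
f_n(k+1)-f_n(k)&=\frac{n^2}{k(k+1)}-n+\frac k2,\label{eq:dk}\\
f_n(k)-f_{n-1}(k)&=\Big(1-\frac1k\Big)(2n-1-k).\label{eq:dn}
\end{align}

\begin{lemma}\label{lem:M}
Let $N\ge3$ and let $k$ maximize $f_N$ on $\{1,\dots,N\}$. Then $(k-1)^2\le N<k(k+1)$. Moreover, for $n=N+1$ and every positive integer $q$,
\begin{equation}\label{eq:Minc}
M(n)-M(n-1)\ge2n+2-q-\frac{4n-2}q .
\end{equation}
\end{lemma}

\begin{proof}
Since $f_N(1)=0$, we have $k\ge2$. If $N\ge k(k+1)$, then \eqref{eq:dk} shows that $k+1$ is better than $k$. Hence $N<k(k+1)$.

The bound $(k-1)^2\le N$ is clear for $k=2$. For $k\ge3$, the inequality $f_N(k)\ge f_N(k-1)$ reads
\[
N\big(k(k-1)-N\big)\le k(k-1)^2/2 .
\]
If $k\le N\le k(k-2)$, the left side is at least $k^2(k-2)$, which exceeds the right side. So $N\ge(k-1)^2$.

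Put $z=2n-1$. By \eqref{eq:dn}, $M(n)-M(n-1)\ge2n-k-z/k$. It is therefore enough to show
\begin{equation}\label{eq:kq}
q+\frac{2z}q-\frac zk-k-2\ge0 .
\end{equation}
If $k=2$, then $N\le5$, and $N=5$ is excluded because $f_5(3)>f_5(2)$. So $z\in\{7,9\}$. The left side of \eqref{eq:kq} is $(q-4)(2q-z)/(2q)$, which is nonnegative for integer $q$.

If $k\ge3$, the left side is at least $2\sqrt{2z}-z/k-k-2$, a concave function of $z$. We know that $2(k-1)^2+1\le z\le2k^2+2k-1$. At the left endpoint $2\sqrt{2z}\ge4(k-1)$, so the function is at least $k-2-3/k\ge0$. At the right endpoint $2\sqrt{2z}\ge4k+1$, so it is at least $k-3\ge0$.
\end{proof}

For a set $L\subseteq\{1,\dots,t-1\}$ with mean $\mu_L$, define
\[
F_L(t)=\frac{|L|}{|L|+1}(t-\mu_L)^2,\qquad A_L(t)=\sum_{j\in L}(2t-1-2j).
\]
Both are taken to be zero for empty $L$. Since $\mu_L\ge(|L|+1)/2$,
\begin{equation}\label{eq:FA}
F_L(t)\le f_t(|L|+1)\le M(t),\qquad 0\le A_L(t)\le|L|(2t-2-|L|).
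\end{equation}

\paragraph{The effect of a deletion} Identify the rows of $\x$ with their ranks, and let $p$ be the deleted row. For $t\ge p$, let $L_t$ be the set of ranks below $p$ in the group of $t$. Let $m_t$ be the size of that group, not counting the row $p$. We pass from $\x$ to $\y$ in two steps.

First remove $p$ without changing any other rank. With $m=m_p$, this lowers $W$ by
\[
\frac1{m(m+1)}\Big(\sum_r(p-r)\Big)^2,
\]
where $r$ runs over the other ranks in the group of $p$. The decrease is zero if $m=0$. Reversing all ranks preserves both $W(\x)$ and $W(\y)$, so we may assume $\sum_r(p-r)\ge0$. Dropping the terms with $r>p$ and using $m\ge|L_p|$, we see that the decrease is at most $F_{L_p}(p)$.

Next lower every rank above $p$ by one. The centered sum of squares of $m$ numbers is $1/m$ times the sum of their squared pairwise differences. A pair $j<p<t$ in one group loses $(t-j)^2-(t-j-1)^2=2t-1-2j$, and other pairs lose nothing. So this step lowers $W$ by $\sum_{t>p}A_{L_t}(t)/m_t$.

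Both decreases are nonnegative, and we obtain
\[
0\le W(\x)-W(\y)\le J:=F_{L_p}(p)+\sum_{t=p+1}^n\frac{A_{L_t}(t)}{m_t}.
\]
We prove $J\le M(n)$, for every assignment of $1,\dots,n$ to groups, by induction on $n-p$. If $n=p$, this is \eqref{eq:FA}. If $p=1$, then $J=0$. So assume $n>p\ge2$.

\paragraph{Case 1: $n-p=1$} Write $L=L_{n-1}$ and $L'=L_n$. These are equal or disjoint subsets of $\{1,\dots,n-2\}$. Put
\[
\delta_L=F_L(n)-F_L(n-1)=\frac{A_L(n)}{|L|+1},
\]
and define $\delta_{L'}$ in the same way. Since $m_n=|L'|+1$, we have $J=F_L(n-1)+\delta_{L'}$. If $\delta_{L'}\le\delta_L$, then $J\le F_L(n)$. If $F_L(n-1)\le F_{L'}(n-1)$, then $J\le F_{L'}(n)$. In either situation \eqref{eq:FA} finishes the proof.

Otherwise $L$ and $L'$ are nonempty and disjoint. Set $k=|L|+1$, $l=|L'|+1$, $x=n-1-\mu_L$ and $x'=n-1-\mu_{L'}$. Then $x,x'\ge1$ and
\[
(1-\tfrac1k)x^2>(1-\tfrac1l)x'^2,\qquad (1-\tfrac1k)(2x+1)<(1-\tfrac1l)(2x'+1).
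\]
Dividing the two inequalities gives $x>x'$. The second one then gives $2\le k<l$.

We compare with the sets $\{1,\dots,k-1\}$ and $\{k,\dots,k+l-2\}$. Let $e=\sum_{j\in L}j-k(k-1)/2\ge0$. The elements of $L\cup L'$ sum to at least $1+\dots+(k+l-2)$, so $\sum_{j\in L'}j\ge(l-1)(k-1+l/2)-e$. Consequently
\begin{align*}
\delta_{L'}&\le(1-\tfrac1l)(2n+1-2k-l)+\frac{2e}l,\\
f_{n-1}(k)&=(1-\tfrac1k)\Big(x+\frac e{k-1}\Big)^2\ge F_L(n-1)+\frac{2xe}k .
\end{align*}
Since $x/k\ge1/l$, these bounds and \eqref{eq:dn} give $J\le f_n(k)+X$, where
\[
X=(1-\tfrac1l)(2n+1-2k-l)-(1-\tfrac1k)(2n-1-k).
\]
As a function of $n$, $X$ is affine with slope $2/k-2/l\in(0,1)$. At $n=k(k+1)$ its value is
\[
k+4-\frac1k-l-\frac{2k^2+1}l\le k+4-\frac1k-2\sqrt2\,k<0\qquad(k\ge2).
\]
If $n\le k(k+1)$, then $X<0$ and $J\le f_n(k)$. If $n>k(k+1)$, then by \eqref{eq:dk}
\[
X\le n-k(k+1)\le\frac{n^2}{k(k+1)}-n\le f_n(k+1)-f_n(k),
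\]
and $J\le f_n(k+1)$. In both cases $J\le M(n)$.

\paragraph{Case 2: $n-p\ge2$} Here $n\ge4$. Put $L=L_n\cup L_{n-1}$ and $q=|L|+2$. We claim that one of the two highest rows can be removed so that $J$ falls by at most $(A_L(n)+2)/q$.

Such a removal changes none of the sets of ranks below $p$, and it can only lower the denominators of the remaining terms. So removing row $n$ lowers $J$ by at most $A_{L_n}(n)/m_n$. If rows $n$ and $n-1$ are in the same group, then $L=L_n$ and $m_n\ge q$, which proves the claim.

Suppose they are in different groups, so that $L_n$ and $L_{n-1}$ are disjoint. Removing row $n$ lowers $J$ by at most $A_{L_n}(n)/(|L_n|+1)$. Removing row $n-1$ moves the top row down by one rank, and lowers $J$ by at most
\[
\frac{A_{L_{n-1}}(n-1)}{m_{n-1}}+\frac{2|L_n|}{m_n}
\le\frac{A_{L_{n-1}}(n)-2|L_{n-1}|}{|L_{n-1}|+1}+2
=\frac{A_{L_{n-1}}(n)+2}{|L_{n-1}|+1}.
\]
The smaller of two fractions is at most the sum of their numerators divided by the sum of their denominators. This proves the claim.

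By \eqref{eq:FA} and \eqref{eq:Minc}, the fall in $J$ is at most
\[
\frac{(q-2)(2n-q)+2}q=2n+2-q-\frac{4n-2}q\le M(n)-M(n-1).
\]
After the removal, $J$ is at most $M(n-1)$ by induction. So it was at most $M(n)$ before. \qed

\subsection{Proof of Theorem \ref{thm:two}}\label{app:two}

For $n=2$, $h$ is $0$ or $1$ according as the labels agree or differ. Let $n\ge3$ and write $D=D_{\{1\}}$. Then $h=3R/(n+1)$, where $R=D^2/(n_1n_2)$, and $R=0$ if a group is empty. We must show that $R$ has sensitivity
\[
K=\max\Big\{\frac{4st}{s+1}:\ s,t\ge0\text{ integers},\ s+t=n-1\Big\}.
\]

Suppose that $s$ of the common rows of $\x,\x'$ are in group 1 and $t$ are in group 2. If $st=0$, both values of $R$ lie in $[0,n-1]$, and $n-1\le2(n-2)\le K$. So let $s,t\ge1$. Let $d\in[0,st]$ be the value of $|D|$ on the common rows. By symmetry, assume that $R(\x)\ge R(\x')$ and that the remaining row of $\x$ is in group 1. According as the remaining row of $\x'$ is in group 1 or group 2, the difference $R(\x)-R(\x')$ is at most
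\[
\frac{(d+t)^2-(d-t)_+^2}{(s+1)t}
\qquad\text{or}\qquad
\frac{(d+t)^2}{(s+1)t}-\frac{(d-s)_+^2}{s(t+1)}.
\]
Both expressions are nondecreasing in $d\in[0,st]$. For the second this follows from
\[
\frac{d+t}{(s+1)t}\ge\frac d{st}\ge\frac{(d-s)_+}{s(t+1)}.
\]
At $d=st$ the first equals $4st/(s+1)\le K$, and the second equals $4st/(t+1)+t-s$. If $t\le s$, the second is at most $4st/(t+1)\le K$. If $t>s$, it is at most $4st/(s+1)\le K$, because $4st\ge(s+1)(t+1)$.

For equality, let group 1 consist of the $k$ lowest rows, where $2\le k\le n-1$. Let $\x_j$ be obtained by moving $j$ of these rows above all the others. Consecutive $\x_j$ are neighbors, and $|D(\x_j)|=|k-2j|(n-k)$. Hence
\begin{equation}\label{eq:path}
h(\x_0)-h(\x_j)=\frac{12\,j(k-j)(n-k)}{k(n+1)}.
\end{equation}
Take $j=1$ and the best $k$. \qed

\subsection{Proof of Theorem \ref{thm:mech}}\label{app:mech}

We embed a counting query in $h$. The constant $1/\sinh\eps$ is the mean error of the geometric mechanism, whose optimality for counts is due to Ghosh, Roughgarden and Sundararajan \cite{GRS}. We include the short argument needed here.

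Fix integers $N>2R\ge0$, and take the databases $\x_0,\dots,\x_N$ of \eqref{eq:path} with $k=\lfloor\sqrt n\rfloor$. Then $h(\x_0)-h(\x_j)\to12j$. Let $Z_j=(h(\x_0)-\mathcal M_n(\x_j))/12$. For every $t$, privacy gives
\[
\Pr[Z_m>t]+\Pr[Z_{m+1}\le t]\ge\frac2{1+e^\eps},
\]
since these two probabilities $u,v$ satisfy $1-v\le e^\eps u$ and $1-u\le e^\eps v$. Applying privacy $i$ more times to each term gives
\[
\Pr[Z_{m-i}>t]+\Pr[Z_{m+1+i}\le t]\ge\frac{2e^{-i\eps}}{1+e^\eps}.
\]
Now $\E|Z_j-j|=\int_j^\infty\Pr[Z_j>t]\,dt+\int_{-\infty}^j\Pr[Z_j\le t]\,dt$. Integrate the last display over $t\in(m,m+1)$, and sum over $0\le i\le R$ and $R\le m<N-R$. This yields
\[
\frac1{N+1}\sum_{j=0}^N\E|Z_j-j|\ge\frac{N-2R}{N+1}\cdot\frac{1-e^{-(R+1)\eps}}{\sinh\eps}.
\]
Let $n\to\infty$, then $N\to\infty$, and then $R\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Taking $\lambda=1/4$ in the algorithm gives $p\le e^{g/2-\widetilde h/4}$. So $p\le\alpha$ whenever $\widetilde h\ge2g+4\log(1/\alpha)$.

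Let $t_i$ be the point of $[-c,c]$ nearest to $\theta_i$, and put $d=\sum_i\pi_it_i\theta_i$. Then $d\ge\eff/50$ and $\sum_i\pi_it_i^2\le d$. Use this $t$ in \eqref{eq:hc}, together with the inequality $2uv\ge-u^2/2-2v^2$. We get
\[
\frac{h_c}{12}\ge\sum_jX_j-2\|a-b\|^2,\qquad X_j=2t_{G_j}b_j-\tfrac32t_{G_j}^2 .
\]
The $X_j$ are i.i.d., with $\E X_j\ge d/2$ and $|X_j|\le2|t_{G_j}|\le1$. Thus $\E X_j^2\le4d$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, we have $\E e^{-X_j/16}\le e^{-d/64}$. Markov's inequality, \eqref{eq:ab} and the Laplace tail now give
\begin{align*}
\Pr\Big[\sum_jX_j\le nd/8\Big]&\le e^{-nd/128},\\
\Pr\big[\|a-b\|^2>nd/32\big]&\le2e^{-nd/16},\\
\Pr\big[\lap(1)<-nd/4\big]&\le e^{-nd/4}.
\end{align*}
Outside these events, $\widetilde h\ge12(nd/8-nd/16)-nd/4=nd/2$. The power is therefore at least $1-\beta$ as soon as
\[
nd\ge\max\{4g+8\log(1/\alpha),\ 128\log(4/\beta)\}.
\]
This holds under the stated condition when $C$ is large enough. \qed

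\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\begin{lemma}\label{lem:hybrid}
Let $P_1,P_2,P_3$ be distributions of a row. Suppose an $\eps$-differentially private test on $n$ i.i.d.\ rows makes some decision with probability at least $3/4$ under $P_1$, and at most $\gamma\le1/4$ under $P_3$. Then
\[
n\big(20\eps\,\TV(P_1,P_2)+\chi^2(P_2\|P_3)\big)\ge\tfrac13\log(1/\gamma).
\]
\end{lemma}

\begin{proof}
Couple the rows one at a time. By \eqref{eq:couple}, the decision has probability at least $0.65\,e^{-10\eps n\TV(P_1,P_2)}$ under $P_2$. By Cauchy--Schwarz, the square of its probability under $P_2$ is at most $\gamma(1+\chi^2(P_2\|P_3))^n$. Take logarithms, and note that $\log(0.65^2/\gamma)\ge\frac13\log(1/\gamma)$ for $\gamma\le1/4$.
\end{proof}

We construct a distribution $P^*$ with the given profile, a null distribution $Q$, and intermediate distributions $P',P''$ such that
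\begin{equation}\label{eq:cost}
\eps\,\TV(P^*,P')+\chi^2(P'\|Q)=O(\eff),\qquad
\eps\,\TV(Q,P'')+\chi^2(P''\|P^*)=O(\eff),
\end{equation}
with absolute constants. The theorem then follows by applying Lemma \ref{lem:hybrid} to rejection with $(P^*,P',Q)$, and to acceptance with $(Q,P'',P^*)$.

Start with any $P$ having the profile. Replacing $Y$ by $U$, we may assume that its values are marginally uniform on $(0,1)$. Let $B=\{i:|\theta_i|>1/100\}$ and $m=\sum_{i\in B}\pi_i$. Then
\begin{equation}\label{eq:m}
\eps m\le10^4\,\eff .
\end{equation}
If $m\ge1/2$, take $P^*=P''=P$ and $P'=Q$, with $Q$ any null distribution. Then \eqref{eq:cost} follows from \eqref{eq:m}.

Suppose $m<1/2$. Let $\nu$ be the law of $U$ given $G\notin B$, with mean $\bar u=1/2+\bar\theta$ and variance $\sigma^2$. Its density is at most 2, so $\sigma^2\ge1/48$. We have $|\bar\theta|\le1/100$. Since $\sum_i\pi_i\theta_i=0$, we also have $|\bar\theta|\le m$.

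For $i\notin B$ put $\delta_i=\theta_i-\bar\theta$ and define
\[
\frac{d\nu_i}{d\nu}(u)=1+\frac{\delta_i(u-\bar u)}{\sigma^2}.
\]
This ratio lies in $[1/2,3/2]$, because $|\delta_i|\le1/50$ and $|u-\bar u|\le0.51$. So $\nu_i$ is a probability distribution with mean $1/2+\theta_i$, and
\[
\TV(\nu_i,\nu)\le4|\delta_i|,\qquad\chi^2(\nu_i\|\nu)\le48\delta_i^2,\qquad\chi^2(\nu\|\nu_i)\le96\delta_i^2 .
\]

All four distributions have label probabilities $\pi$. Under $Q$, every group has law $\nu$. Under $P^*$, the groups in $B$ keep their laws from $P$, and each group $i\notin B$ has law $\nu_i$. Since $\sum_{i\notin B}\pi_i\delta_i=0$, the values under $P^*$ are still marginally uniform. Hence $P^*$ has profile $(\pi,\theta)$.

Let $A=\{i\notin B:|\delta_i|\le\eps\}$. Let $P'$ agree with $P^*$ on the groups in $A$ and with $Q$ on the others. Let $P''$ agree with $Q$ on $A$ and with $P^*$ on the others. Write $\psi(x)=\min\{x^2,\eps|x|\}$. Both expressions in \eqref{eq:cost} are at most
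\[
\eps m+96\sum_{i\notin B}\pi_i\psi(\delta_i).
\]
Finally, $|\delta_i|\le2\max\{|\theta_i|,|\bar\theta|\}$ gives $\psi(\delta_i)\le4\psi(\theta_i)+4\eps m$. Together with \eqref{eq:m}, this proves \eqref{eq:cost}. \qed

\subsection{Proof of Theorem \ref{thm:minimax}}\label{app:minimax}

\paragraph{Privacy} The sum $\sum_iS_i^2/n_i=nh/(12(n+1))$ has sensitivity below 1, by Theorems \ref{thm:main} and \ref{thm:two}. From it we subtract the sum, over the groups, of the group mean of $a_j^2$. At most two groups contain the changed row in one of the databases, and each of their means changes by at most $1/4$. The mean of every other nonempty group changes by at most $1/(n+1)$. So $T$ has sensitivity at most $5/2$.

\paragraph{Level and power} Let $\kappa=\min\{n,g\}$, $\mu=\sum_i(n_i-1)_+\theta_i^2$ and $\bar\mu=\E\mu$. Write $T=a^\top Ba$, where $B_{jl}=1/n_i$ if $j\ne l$ both lie in group $i$, and $B_{jl}=0$ otherwise. The operator norm of $B$ is at most 1.

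Given the labels, the $b_j$ are independent. Those in group $i$ have mean $\theta_i$ and variance $\sigma_i^2\le1/4$. Conditionally on the labels, and summing over nonempty groups, we have $\E[b^\top Bb]=\mu$ and
\begin{align*}
\Var(b^\top Bb)&=\sum_i\frac{4(n_i-1)^2\theta_i^2\sigma_i^2+2(n_i-1)\sigma_i^4}{n_i}\le\mu+\kappa,\\
\E\|Bb\|^2&=\sum_i\frac{(n_i-1)^2\theta_i^2+(n_i-1)\sigma_i^2}{n_i}\le\mu+\kappa .
\end{align*}
Let $\mu^{(j)}$ be $\mu$ computed without row $j$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\Var\mu\le\sum_j\E(\mu-\mu^{(j)})^2=\E\sum_{i:n_i\ge2}n_i\theta_i^4\le\bar\mu/2 .
\]
Also $|T-b^\top Bb|\le2\|a-b\|\,\|Bb\|+\|a-b\|^2$. Combining these bounds with \eqref{eq:ab} and Cauchy--Schwarz, the noisy statistic $\widetilde T$ satisfies
\[
\E|\widetilde T-\bar\mu|\le\Big(1+\frac1{\sqrt2}+\frac2{\sqrt6}+\frac16\Big)\sqrt{\bar\mu+\kappa}+\frac5{2\eps}\le3\big(\sqrt{\bar\mu}+s\big),
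\]
where $s=\sqrt\kappa+1/\eps\ge1$. Under $H_0$ this holds, for any labels, with $\bar\mu=0$. Markov's inequality then gives level $1/10$. It also gives power $9/10$ whenever $\bar\mu\ge3600s$.

It remains to bound $\bar\mu$ from below. Count the rows whose label has appeared earlier, and use concavity of $j\mapsto1-(1-\pi_i)^j$. For $n\ge2$ this gives
\[
\E(n_i-1)_+=\pi_i\sum_{j=0}^{n-1}\big(1-(1-\pi_i)^j\big)\ge\frac{n\pi_i}2\big(1-e^{-n\pi_i/2}\big)\ge\frac{n\pi_i}6\min\{1,n\pi_i\}.
\]
The groups with $\pi_i<\rho/(6g)$ contribute at most $\rho/2$ to $\eta^2$. So if $\eta^2\ge\rho$, then
\[
\bar\mu\ge\frac1{864}\min\Big\{n\rho,\frac{n^2\rho^2}g\Big\}.
\]
Let $n\ge C_1N^*$ with $C_1\ge1$. The last two terms of $N^*$ give $n\rho\ge C_1s$ and $n^2\rho^2/g\ge C_1/\eps$. The first term gives either $n^2\rho^2/g\ge C_1\sqrt n$ or $n^2\rho^2/g\ge C_1\sqrt g$. Hence $\bar\mu\ge3600s$ when $C_1$ is large enough.

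\paragraph{The non-private lower bound} We use the following result of Diakonikolas and Kane \cite{DK}. Let $p,q$ be unknown distributions on $g$ points, let $H^2(p,q)=\frac12\sum_i(\sqrt{p_i}-\sqrt{q_i})^2$, and let $\gamma$ be below a small absolute constant. Distinguishing $p=q$ from $H^2(p,q)\ge\gamma$ with success probability $2/3$ requires $\Omega(\min\{g^{2/3}\gamma^{-4/3},g^{3/4}\gamma^{-1}\})$ samples.

Given samples from $p$ and $q$, generate each row by tossing a fair coin. On heads, draw the label from $p$ and the value uniformly from $(0,1/2)$. On tails, draw the label from $q$ and the value uniformly from $(1/2,1)$. If $p=q$, then $H_0$ holds. In general $\pi_i=(p_i+q_i)/2$ and $\theta_i=(q_i-p_i)/(4(p_i+q_i))$, so
\[
\eta^2=\frac38\sum_i\frac{(p_i-q_i)^2}{p_i+q_i}\ge\frac34H^2(p,q).
\]
Taking $\gamma=4\rho/3$ shows that the first term of $N^*$ is necessary.

\paragraph{The private lower bound} Assume $\rho\le1/12$ and put $m=6\rho$. Let each group $i<g$ have probability $m/(g-1)$, and let group $g$ have probability $1-m$. Values in group $g$ are uniform on $(0,1)$. For each $i<g$, toss one fair coin to decide whether all values in group $i$ are uniform on $(0,1/2)$ or uniform on $(1/2,1)$. Whatever the coins, $|\theta_i|\ge(1-m)/4\ge1/8$ for $i<g$. So $\eta^2\ge3m/16\ge\rho$.

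Draw a database from this mixture of alternatives. In each group $i<g$, keep the first row and redraw all later values uniformly from $(0,1)$. Because the coins are fair and independent, the resulting values are i.i.d.\ uniform and independent of the labels. So the new database satisfies $H_0$. The expected number of redrawn rows is at most
\[
d=\min\Big\{nm,\binom n2\frac{m^2}{g-1}\Big\}\le\min\Big\{nm,\frac{n^2m^2}g\Big\}.
\]
By \eqref{eq:couple}, a test with level $1/10$ and power $9/10$ must have $10\eps d\ge\log8$. Hence $n=\Omega(1/(\rho\eps))$ and $n=\Omega(\sqrt g/(\rho\sqrt\eps))$. Each of the three terms of $N^*$ is now a lower bound up to an absolute constant, and therefore so is their sum. \qed

\end{document}
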